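\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathfrak F}}
\newcommand\J{{\mathcal J}}
\newcommand\La{\Lambda}
\newcommand\p{\partial}
\newcommand\we{\wedge}

\begin{document}

\title{A short proof of the multi-bracket\\ compatibility criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kruglikov and Lychagin showed that a system of PDEs of generalized complete
intersection type is formally integrable exactly when its multi-brackets
vanish due to the system. We give an elementary proof, valid for non-linear
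equations of arbitrary orders. It consists of two inductions. The first shows
that all relations between the symbols come from Cramer's rule, and the second
builds the prolongations by the implicit function theorem. Resolutions,
Spencer cohomology and modules of differential operators are not used, and
regularity of the prolongations is obtained as a conclusion.
\end{abstract}

\section*{Introduction and main results}

In this paper we reprove the main theorem of \cite{KL}, which describes the
compatibility conditions of an overdetermined system by explicit brackets of
its equations. Besides linear algebra, the proof relies only on Noether
normalization, the implicit function theorem and Hadamard's lemma.

\subsection{Multi-brackets of a system of PDEs}

Let $\pi$ be the trivial bundle of rank $m$ over an $n$-dimensional manifold
$M$. We write $J^s$ for the space of $s$-jets of its sections,
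$\pi_{s,t}:J^s\to J^t$ for the projections, and
$\F_s=C^\infty(J^s)\subset\F_{s+1}$. Everything below is local on $M$, so we
fix canonical coordinates $(x^b,p^j_\tau)$. The total derivatives and the
components of the linearization of $F\in\F_s$ are
$$
\D_b=\p_{x^b}+\sum p^j_{\tau+1_b}\p_{p^j_\tau},\qquad
\D_\tau=\D_1^{\tau_1}\cdots\D_n^{\tau_n},\qquad
\ell_j(F)=\sum_{|\tau|\le s}\frac{\p F}{\p p^j_\tau}\,\D_\tau .
$$
The multi-bracket of Kruglikov and Lychagin is
\begin{multline}\label{bracket}
\{F_1,\dots,F_{m+1}\}=\\
\frac1{m!}\sum_{\alpha\in S_m,\ \beta\in S_{m+1}}(-1)^\alpha(-1)^\beta\,
\ell_{\alpha(1)}(F_{\beta(1)})\circ\dots\circ\ell_{\alpha(m)}(F_{\beta(m)})
\bigl(F_{\beta(m+1)}\bigr).
\end{multline}
For $m=1$ it is the Jacobi bracket.

Fix equations $F_1=\dots=F_r=0$ with $F_i\in\F_{l_i}$, $l_i\ge1$, and put
$k=\max l_i$. Let $\J_s\subset\F_s$ be the ideal generated by the functions
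$\D_\tau F_i$ with $l_i+|\tau|\le s$, and let $Z_s\subset J^s$ be its zero
set. The system is $\E=Z_k$, which we assume non-empty. Its prolongations and
projections are
$$
\E_s=Z_s\quad(s\ge k),\qquad \E_s=\pi_{k,s}(\E)\subset Z_s\quad(s<k).
$$
For a set of indices $I=\{i_1<\dots<i_{m+1}\}\subset\{1,\dots,r\}$ we abbreviate
$$
B_I=\{F_{i_1},\dots,F_{i_{m+1}}\},\qquad L_I=l_{i_1}+\dots+l_{i_{m+1}}.
$$
By Lemma \ref{lift} below, $B_I\in\F_{L_I-1}$. The bracket \emph{vanishes due
to the system}, written $[F_{i_1},\dots,F_{i_{m+1}}]_\E=0$, if $B_I$ belongs
to $\J_{L_I-1}$ near each point of $\E_{L_I-1}$.

\subsection{Main results}

The \emph{symbol} of $G\in\F_s$ is the row of $m$ polynomials in
$\xi=(\xi_1,\dots,\xi_n)$
$$
\sigma_s(G)=\Bigl(\sum\nolimits_{|\tau|=s}\frac{\p G}{\p p^j_\tau}\,\xi^\tau\Bigr)_{1\le j\le m}.
$$
It records the differential of $G$ along the fibers of $J^s\to J^{s-1}$. The
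rows $f_i=\sigma_{l_i}(F_i)$ form an $r\times m$ matrix $f=(f_{ij})$. For
$w\in\E$, the cone over the complex characteristic variety is
$$
V_w=\{\xi\in\C^n:\ \operatorname{rank}f(w,\xi)<m\}.
$$

\begin{dfn}[\cite{KL}]\label{gci}
The system has \emph{generalized complete intersection type} if $m<r<n+m$
and, for all $w\in\E$, the cone $V_w$ has dimension $n+m-r-1$ and the kernel of
$f(w,\xi)$ is a line for every non-zero $\xi\in V_w$.
\end{dfn}

Of this definition we need only the following consequence:
\begin{equation}\label{C}
r\ge m\qquad\text{and}\qquad\operatorname{codim}_{\C^n}V_w\ge r-m+1
\quad\text{for all }w\in\E.
\end{equation}

\begin{dfn}\label{fi}
The system is \emph{formally integrable} if prolongation produces no new
equations of lower order: the map $\E_s\to\E_{s-1}$ is onto for $s>k$, and
$\E_s$ is open in $Z_s$ for $s<k$.

It is \emph{regular at level $s$} if, near each point of $\E_s$, the set $Z_s$
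is a submanifold and $\J_s$ consists of all functions vanishing on it. By
Hadamard's lemma this is equivalent to $\J_s$ being generated there by
functions with independent differentials. It is \emph{regular} if this holds
at all levels.
\end{dfn}

\begin{theorema}[Kruglikov--Lychagin]\label{A}
Let $\E=\{F_1=\dots=F_r=0\}$ be as above.
\begin{enumerate}
\item If $\E$ is regular and formally integrable, then
\begin{equation}\label{van}
[F_{i_1},\dots,F_{i_{m+1}}]_\E=0\qquad\text{for all }1\le i_1<\dots<i_{m+1}\le r.
\end{equation}
\item Suppose that $\E$ has generalized complete intersection type, or merely
satisfies \eqref{C}. Then $\E$ is formally integrable if and only if
\eqref{van} holds. In that case $\E$ is regular, all the maps
$\E_s\to\E_{s-1}$ are surjective submersions, and those with $s>k$ are affine
bundles.
\end{enumerate}
\end{theorema}

Regularity is a standing convention of \cite{KL}, where $\F_s/\J_s$ is
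identified with the algebra of functions on the equation. In part 2 we do not
assume it. That paper also makes no distinction between $\E_s$ and $Z_s$. For
a formally integrable system they differ at most by inequalities in orders
$s<k$; see Remark \ref{ineq}.

\subsection{Discussion and plan of the paper}

The scalar case of Theorem \ref{A} goes back to \cite{KL1,KL2}, and the
general statement was announced in \cite{KL3}. The proof in \cite{KL} has an
algebraic and a differential part. The first uses Fitting ideals,
Cohen--Macaulay rings and the exactness of the Buchsbaum--Rim complex
\cite{BR}. The second treats linear systems by a diagram chase in modules of
differential operators, and then reaches non-linear ones through linearization
and modules of total differential operators over the equation. The later
account \cite{K} places the criterion under a general principle, justified
there by Spencer cohomology: compatibility can be tested on generators of the
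syzygies of the symbol. We know of no other proof.

We keep from \cite{KL} the idea that brackets are lifts of the relations
between the symbols, and we replace both parts of the argument.

On the algebraic side only the first syzygies matter, and we obtain them from
a division lemma in the exterior algebra. The statement of this lemma is
known: it is due to Adolphson and Sperber \cite[Proposition 2.2]{AS}, and to
Jakubczyk \cite{J} for non-Noetherian rings. In \cite{AS} it is deduced from
the de Rham--Saito lemma \cite{dR,S}. We borrow Saito's device of reducing
modulo a non-zero-divisor, but arrange it as one short induction that does not
need his lemma.

On the differential side we work directly with the ideals $\J_s$. One matrix
inversion removes the redundant equations of order $s$, and the remaining ones
can be solved for derivatives of that order. Linear and non-linear systems, of
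equal or different orders, are handled at once. This step is in the tradition
of the Riquier--Janet theory and of Buchberger's criterion. For smooth systems
solved for leading derivatives, compare the induction of Kaptsov \cite{Ka}.

Section 1 finds the relations between the symbols, Section 2 lifts them to
multi-brackets, and Section 3 proves Theorem \ref{A}.

\setcounter{section}{0}
\section{Algebra of symbols}

This section is purely algebraic. It will be applied to the matrix $f$ at one
point of $\E$ at a time.

\subsection{Division in the exterior algebra}

Let $R$ be a commutative ring with unit and $\La$ the exterior algebra of a
free $R$-module with basis $e_1,\dots,e_r$; we put $\La^{-1}=0$. Denote by
$\iota_i$ the contraction with the $i$-th element of the dual basis, and by
$\mathfrak a(\theta)\subset R$ the ideal generated by the coefficients of
$\theta\in\La$. A sequence in $R$ is \emph{regular} if each of its terms is a
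non-zero-divisor modulo the preceding ones.

\begin{lem}\label{div}
Let $\omega_j=\sum_if_{ij}e_i$ for $1\le j\le m$, let
$\Omega=\omega_1\we\dots\we\omega_m$, and let $q\ge-1$. Suppose that
$\mathfrak a(\Omega)$ contains a regular sequence $h_1,\dots,h_{q+2}$. If
$\eta\in\La^{m+q}$ and $\omega_j\we\eta=0$ for all $j$, then
$\eta\in\Omega\we\La^q$.
\end{lem}

\begin{proof}
We have $\omega_j\we\iota_i\theta=f_{ij}\theta-\iota_i(\omega_j\we\theta)$ for
all $\theta\in\La$. Moving $\omega_m$ to the right until it kills $\eta$, we get
$$
\omega_m\we\iota_{i_m}\cdots\iota_{i_1}\eta=
\sum_{\nu=1}^m(-1)^{m-\nu}f_{i_\nu m}\,
\iota_{i_m}\cdots\widehat{\iota_{i_\nu}}\cdots\iota_{i_1}\eta .
$$
This is the Laplace expansion along the last column, and repeating it gives
$$
\Omega\we\iota_{i_m}\cdots\iota_{i_1}\eta=\det(f_{i_\nu j})\,\eta .
$$
These determinants generate $\mathfrak a(\Omega)$. Hence, with $h=h_1$, the
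equation
\begin{equation}\label{heta}
h\eta=\Omega\we\gamma
\end{equation}
has a solution $\gamma\in\La^q$.

We now use induction on $q$, for all $R$ and $m$ simultaneously. If $q=-1$,
then $\gamma=0$, so $\eta=0$. Let $q\ge0$, and put
$\Omega_j=\omega_1\we\dots\we\omega_j$, $\Omega_0=1$. Choose a solution
$\gamma$ of \eqref{heta} and an index $j$ such that
$$
\Omega_j\we\gamma\equiv0\pmod h,
$$
with $j$ as small as possible. Such a choice exists, since $j=m$ always works.

Suppose $j>0$. Over $R/(h)$, the form $\Omega_{j-1}\we\gamma$ has degree
$j+(q-1)$ and is killed by $\omega_1,\dots,\omega_j$. The ideal
$\mathfrak a(\Omega_j)\supset\mathfrak a(\Omega)$ contains
$h_2,\dots,h_{q+2}$, which is a regular sequence in $R/(h)$. By the inductive
hypothesis, $\Omega_{j-1}\we\gamma\equiv\Omega_j\we\beta\pmod h$ for some
$\beta\in\La^{q-1}$. Then $\gamma-\omega_j\we\beta$ also solves \eqref{heta},
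and its product with $\Omega_{j-1}$ vanishes modulo $h$. This contradicts the
minimality of $j$.

Thus $j=0$, that is, $\gamma=h\gamma'$. Cancelling $h$ in \eqref{heta} gives
$\eta=\Omega\we\gamma'$.
\end{proof}

\subsection{Relations between the symbols}

Let now $R=\R[\xi_1,\dots,\xi_n]$, and let the rows $f_i\in R^m$,
$1\le i\le r$, be homogeneous of degrees $l_i\ge1$. We say that
$a=(a^1,\dots,a^r)\in R^r$ has \emph{weight} $s$ if each $a^i$ is homogeneous
of degree $s-l_i$ (so $a^i=0$ when $l_i>s$). It is a \emph{relation} if
$\sum a^if_i=0$. For $I=\{i_1<\dots<i_{m+1}\}$ define $c_I\in R^r$ by
\begin{equation}\label{cI}
c_I^{i_\nu}=(-1)^{m+1-\nu}\det(f_i)_{i\in I\setminus\{i_\nu\}},
\qquad c_I^i=0\quad(i\notin I).
\end{equation}
It has weight $L_I$. It is a relation, because $\sum_ic_I^if_{ij}$ is a
determinant with two equal columns.

\begin{prop}\label{cramer}
Suppose that $r\ge m$ and that $\{\xi\in\C^n:\operatorname{rank}f(\xi)<m\}$
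has codimension at least $r-m+1$. Then every relation of weight $s$ is a real
linear combination of the relations $\xi^\rho c_I$ with $L_I+|\rho|=s$.
\end{prop}

\begin{proof}
Put $d=r-m+1$ and define $\omega_j$, $\Omega$ as in Lemma \ref{div}. The ideal
$\mathfrak a=\mathfrak a(\Omega)$ is generated by the maximal minors of $f$,
so it is proper and $\dim R/\mathfrak a\le n-d$. By Noether normalization
\cite[Theorem 13.3]{E}, after a linear change of variables $R/\mathfrak a$ is
integral over $\R[\xi_{d+1},\dots,\xi_n]$. Thus for each $\nu\le d$ the ideal
$\mathfrak a$ contains a polynomial $h_\nu(\xi_\nu,\xi_{d+1},\dots,\xi_n)$
that is monic in $\xi_\nu$. The sequence $h_1,\dots,h_d$ is regular. Indeed,
$R/(h_1,\dots,h_{\nu-1})$ is a ring of polynomials in $\xi_\nu$, and in such a
ring a monic polynomial is not a zero divisor.

Identify $a\in R^r$ with the form $\eta\in\La^{r-1}$ determined by
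$e_i\we\eta=a^i\,e_1\we\dots\we e_r$. Then $a$ is a relation exactly when
$\omega_j\we\eta=0$ for all $j$. Lemma \ref{div} with $q=d-2$ shows that in
this case $\eta\in\Omega\we\La^{r-m-1}$. If $e_K$ is a basis monomial of
$\La^{r-m-1}$ and $I$ is the complement of $K$, then $\Omega\we e_K$
corresponds to $\pm c_I$. So the $c_I$ generate all relations over $R$, and it
remains to take components of weight $s$.
\end{proof}

\section{Multi-brackets as lifts of relations}

We return to the system $\E$ and let the coefficients of polynomials depend on
the jet. For $a$ of weight $s\ge1$ with coefficients in $\F_{s-1}$, write
$a^i=\sum_\tau a^{i\tau}\xi^\tau$ and put
$$
\langle a,F\rangle=\sum_{l_i+|\tau|=s}a^{i\tau}\,\D_\tau F_i\ \in\J_s .
$$
The formula for $\D_b$ shows that for $G\in\F_t$ the function $\D_bG$ is
affine in the coordinates of order $t+1$, and that
$\sigma_{t+1}(\D_bG)=\xi_b\,\sigma_t(G)$. Consequently
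\begin{equation}\label{symb}
\sigma_{l_i+|\tau|}(\D_\tau F_i)=\xi^\tau f_i,\qquad
\sigma_s\langle a,F\rangle=\sum a^if_i .
\end{equation}
The coefficients of the relation $c_I$ of \eqref{cI} lie in $\F_{L_I-1}$,
since $l_i<L_I$ for $i\in I$.

\begin{lem}\label{lift}
We have $B_I\in\J_{L_I}\cap\F_{L_I-1}$. For every multi-index $\rho$,
$$
\D_\rho B_I-\langle\xi^\rho c_I,F\rangle\in\J_{L_I+|\rho|-1}.
$$
\end{lem}

\begin{proof}
For $a$ of weight $s$ with coefficients in $\F_{s-1}$, write $G\sim a$ if
$G-\langle a,F\rangle\in\J_{s-1}$; in that case $G\in\J_s$. The Leibniz rule
gives $\D_b\J_{s-1}\subset\J_s$ and
$\D_b\langle a,F\rangle-\langle\xi_ba,F\rangle\in\J_s$. Therefore
$$
G\sim a\quad\Longrightarrow\quad
\D_\rho G\sim\xi^\rho a\quad\text{and}\quad\ell_j(F_i)\,G\sim f_{ij}\,a .
$$
The second conclusion follows from the first, because the coefficients of
$\ell_j(F_i)$ lie in $\F_{l_i}\subset\F_{s+l_i-1}$, and its terms of order
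less than $l_i$ send $G$ into $\J_{s+l_i-1}$.

Start from $F_i\sim e_i$, the $i$-th unit row, and apply this rule $m$ times
to each term of \eqref{bracket}. Summation over $\alpha$ produces a
determinant, and the $m!$ permutations $\beta$ with $\beta(m+1)=\nu$
contribute $c_I^{i_\nu}e_{i_\nu}$ in total. Hence $B_I\sim c_I$, and so
$B_I\in\J_{L_I}$ and $\D_\rho B_I\sim\xi^\rho c_I$. Finally,
$\sigma_{L_I}(B_I)=\sum c_I^if_i=0$ by \eqref{symb}, so $B_I$ does not depend
on the coordinates of order $L_I$.
\end{proof}

\section{Compatibility criterion}

We first compare two consecutive ideals $\J_{s-1}$ and $\J_s$. The theorem
then follows by induction on $s$.

\subsection{One step of prolongation}

Let $\Phi$ be the column of the functions $\D_\tau F_i$ with $l_i+|\tau|=s$.
Thus $\J_s$ is generated by $\J_{s-1}$ and $\Phi$.

\begin{prop}\label{step}
Let $s\ge1$, and let $w\in J^{\max(s,k)}$ have projections $z\in J^s$ and
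$y\in J^{s-1}$. Assume that the matrix $f(w)$ satisfies the hypothesis of
Proposition \ref{cramer}, and that $B_I\in\J_{L_I-1}$ near the projection of
$w$ whenever $L_I\le s$.

Then there are a neighborhood $U$ of $y$ and a part $\Phi'$ of $\Phi$ such
that the symbols of $\Phi'$ at $z$ are linearly independent over $\R$, and
$\J_s$ is generated on $\pi_{s,s-1}^{-1}(U)$ by $\J_{s-1}$ and $\Phi'$.
\end{prop}

\begin{proof}
Let $L_I+|\rho|=s$. Differentiating the inclusion $B_I\in\J_{L_I-1}$ gives
$\D_\rho B_I\in\J_{s-1}$ near $y$. By Lemma \ref{lift},
\begin{equation}\label{inJ}
\langle\xi^\rho c_I,F\rangle\in\J_{s-1}\quad\text{near }y .
\end{equation}

By \eqref{symb}, the symbols of the entries of $\Phi$ at $z$ are the rows
$\xi^\tau f_i(w)$. Split $\Phi=(\Phi',\Phi'')$ so that the symbols of $\Phi'$
form a basis of their real span. Expressing the symbol of an entry of $\Phi''$
in this basis gives a relation of weight $s$, with coefficient $1$ at that
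entry and $0$ at the other entries of $\Phi''$. By Proposition \ref{cramer},
this relation is a real linear combination of the $\xi^\rho c_I(w)$. Take the
combination of the functions \eqref{inJ} with the same constant coefficients.
Doing so for every entry of $\Phi''$, we obtain a column
$$
H=P\,\Phi'+Q\,\Phi''
$$
with entries in $\J_{s-1}$ near $y$. Here $P$ and $Q$ are matrices over
$\F_{s-1}$, and $Q(y)$ is the identity matrix. So $Q$ is invertible on a
neighborhood $U$ of $y$, and over $U$ we have $\Phi''=Q^{-1}(H-P\,\Phi')$.
\end{proof}

\subsection{Proof of the main theorem}

Consider the following set-theoretic form of \eqref{van}:
\begin{center}
$(*)$\quad every $B_I$ vanishes on a neighborhood of $\E_{L_I-1}$ in $Z_{L_I-1}$.
\end{center}
Clearly \eqref{van} implies $(*)$, and for a regular system the two are
equivalent.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $\E$ is formally integrable. By Lemma \ref{lift}, $B_I$ is a function
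on $J^{L_I-1}$ whose pull-back vanishes on $\E_{L_I}$. Since $\E_{L_I}$
projects onto $\E_{L_I-1}$, which is open in $Z_{L_I-1}$, we get $(*)$. This
proves part 1.

For part 2 it now suffices to show that \eqref{C} and $(*)$ imply regularity,
formal integrability and the assertions about the maps $\E_s\to\E_{s-1}$.

The system is regular at level $0$, because $\J_0=0$. Assume it is regular at
all levels below $s$. Then $(*)$ gives $B_I\in\J_{L_I-1}$ near $\E_{L_I-1}$
whenever $L_I\le s$. So Proposition \ref{step} applies to every $w\in\E$ if
$s\le k$, and to every $w\in J^s$ lying over $\E_{s-1}$ if $s>k$.

In particular it applies at each $z\in\E_s$. Near $y=\pi_{s,s-1}(z)$ the ideal
$\J_{s-1}$ has generators with independent differentials. These are constant
along the fibers of $\pi_{s,s-1}$, whereas the differentials of $\Phi'$ are
independent along the fiber at $z$. Together they give generators of $\J_s$
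near $z$ with independent differentials, so the system is regular at level
$s$. Moreover, the implicit function theorem solves $\Phi'=0$ for some of the
coordinates of order $s$. Hence $Z_s\to Z_{s-1}$ is a submersion at $z$. By
induction, this holds for all $s$.

Let $s>k$. Take any $y\in\E_{s-1}$, and apply Proposition \ref{step} to any
point $w\in J^s$ over it. Each entry of $\Phi'$ is now a total derivative, so
it is affine along the fibers of $\pi_{s,s-1}$. The linear parts are
independent at $y$, and hence near $y$. Thus $\Phi'=0$ defines an affine
subbundle with non-empty fibers over a neighborhood of $y$, and its
restriction to $\E_{s-1}$ is $\E_s$. So $\E_s\to\E_{s-1}$ is an affine bundle,
and in particular it is onto.

Let $s\le k$. Then $\E_s\to\E_{s-1}$ is onto by definition. Since $\E_k=Z_k$
and submersions are open maps, descending induction shows that $\E_{s-1}$ is
open in $Z_{s-1}$. Therefore $\E$ is formally integrable.
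\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rk}\label{ineq}
Suppose $\E_s=Z_s$ for all $s<k$, as in the conventions of \cite{KL}. Then
formal integrability means that all the maps $Z_s\to Z_{s-1}$ are onto. By a
partition of unity, \eqref{van} means that $B_I\in\J_{L_I-1}$ globally. So
Theorem \ref{A} takes exactly the form it has in that paper.

For a formally integrable homogeneous linear system the equality $\E_s=Z_s$ is
automatic: over each point of $M$ both sets are vector spaces, and one is open
in the other. For non-linear systems it cannot be deduced from the brackets.
The system
$$
u_x=0,\qquad e^{u_{yy}}=u_y
$$
is a complete intersection with zero bracket, but $Z_1=\{u_x=0\}$ while
$\E_1=\{u_x=0,\ u_y>0\}$. This is why Definition \ref{fi} asks for openness
below the order $k$.
\end{rk}

\begin{rk}
The condition on the kernel in Definition \ref{gci} was not used, and it does
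not follow from \eqref{C}. For $n=r=3$ and $m=2$, the rows $(\xi_1,0)$,
$(\xi_2,\xi_1)$, $(0,\xi_2)$ satisfy \eqref{C}, yet the whole matrix vanishes
at the characteristic covector $(0,0,1)$. The determined case $r=m$, in which
there are no brackets, is also covered; it corresponds to $q=-1$ in Lemma
\ref{div}.
\end{rk}

\end{document}
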